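\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\psi^{\mathrm{GP}}}
\newcommand{\gpdom}{\mathscr{D}^{\mathrm{GP}}}
\newcommand{\gve}{E^{\mathrm{gv}}}
\newcommand{\gvm}{g_{\mathrm{gv}}}
\newcommand{\ab}{\mathcal{A}_{\mathrm{bulk}}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of the Giant Vortex Transition\\ in Homogeneous Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

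\begin{document}
\maketitle

\begin{abstract}
We consider a two-dimensional superfluid with coupling constant $\eps^{-2}$, rotating in a
trap that is homogeneous of degree larger than two up to a quadratic term. Correggi, Pinsker,
Rougerie and Yngvason proved that the bulk of a Gross-Pitaevskii ground state is free of
vortices once the scaled angular velocity exceeds a large multiple of $\eps^{-4}$. We give a
short, self-contained proof of this theorem and of the accompanying estimates for the density,
the energy and the degree. It consists of one energy inequality, applied twice, and elementary
facts about an ordinary differential equation. The argument gives more than the original
statement: Every ground state in this regime is exactly a symmetric vortex and has no zero away
from the origin. This contradicts the symmetry breaking theorem of the same authors, and we
point out a term that is missing in its proof.
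\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A superfluid takes up angular momentum by forming quantized vortices, and dilute Bose-Einstein
condensates allow this to be observed directly (see \cite{Fe} for a review). In a trap that
grows faster than quadratically the rotation can be increased without bound, and the
Gross-Pitaevskii (GP) theory then predicts a sequence of phases. For strongly coupled
condensates in two-dimensional traps of the form $kr^s+\half\Omega_{\rm osc}^2r^2$ with $s>2$,
Correggi, Pinsker, Rougerie and Yngvason \cite{CPRY} describe three critical speeds:
\begin{itemize}
\item At the first one vortices enter the condensate, and well above it they fill the bulk
with uniform density.
\item At the second one the centrifugal force empties the center of the trap. The bulk becomes
an annulus, still filled with vortices.
\item At the third one the vortices leave the annulus. What remains is a \emph{giant vortex},
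i.e., a ring without zeros that carries a large circulation.
\end{itemize}
Our subject is the main theorem on the third transition, \cite[Theorem 1.3]{CPRY}, together
with its companions on the energy and the degree, \cite[Theorems 1.4 and 1.5]{CPRY}. The
results of that paper on slower rotation are not discussed here.

Giant vortices had been obtained earlier for a quartic trap at fixed coupling \cite{R} and for
a flat trap \cite{CRY}. The closest later work is that of Correggi and Dimonte \cite{CD}, who
refine the method of \cite{CPRY} by optimizing the winding number and arrive at a threshold
expressed through a one-dimensional limit problem. Attractive interactions have recently been
treated in \cite{CGL}. Both \cite{CPRY} and \cite{CD} restrict the problem to a thin annulus by
means of decay estimates, analyze the density profile there in detail, and finally convert an
energy estimate into a pointwise one for the two-dimensional minimizer. We shall see that the
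problem is easier on the whole plane, where the energy estimate has no remainder and
identifies the minimizer.

\subsection{The Scaled GP Functional}

We use the variables of \cite[Sect.\ 1.1]{CPRY}, in which the sum of the trapping and
centrifugal potentials is smallest on the unit circle. Let $(x,\vartheta)$ be the polar
coordinates of $\xv\in\R^2$. The energy is
\begin{equation}\label{gpf}
\gpf[\psi]:=\int_{\R^2}\diff\xv\left\{\half\left|(\nabla-i\Omega x\,\mathbf e_\vartheta)\psi\right|^2
+\gamma\Omega^2W(x)|\psi|^2+\eps^{-2}|\psi|^4\right\},
\end{equation}
where $s>2$ and $0<\gamma\le1$ are fixed and
\[
W(x):=\frac{x^s-1}{s}-\frac{x^2-1}{2}.
\]
We write $\gpe$ for its minimum on
\[
\gpdom:=\left\{\psi\in H^1(\R^2):\ x^{s/2}\psi\in L^2(\R^2),\ \|\psi\|_2=1\right\}
\]
and $\gpm$ for any minimizer. The letters $c$ and $C$ denote positive constants that depend
only on $s$ and $\gamma$ and may change from line to line. The function $W$ is positive except
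at $x=1$, grows like $x^s$, and has $W''(1)=s-2>0$. Hence
\begin{equation}\label{W lower}
W(x)\ge c\,(x-1)^2\qquad\text{for all }x\ge0 .
\end{equation}

For an integer $n\ge1$ and real $f$ we have
\begin{equation}\label{En}
\mathcal E_n[f]:=\gpf[fe^{in\vartheta}]
=\int_{\R^2}\diff\xv\left\{\half|\nabla f|^2+V_nf^2+\eps^{-2}f^4\right\},
\end{equation}
with
\[
V_n:=\half b_n^2+\gamma\Omega^2W,\qquad b_n(x):=\Omega x-\frac nx .
\]
Let $E_n$ be the minimum of \eqref{En} under the constraint $\|f\|_2=1$, and $f_n$ the
nonnegative minimizer. It is unique, radial and positive for $x>0$ (see
Section \ref{sec: prelim}). The giant vortex profile and energy of \cite{CPRY} are
\[
\gvm:=f_{\lfloor\Omega\rfloor},\qquad \gve:=E_{\lfloor\Omega\rfloor}.
\]
For $n$ close to $\Omega$ and $x$ close to $1$, the potential $V_n$ is approximately
$\half\alpha^2\Omega^2(x-1)^2$, where
\begin{equation}\label{alpha}
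\alpha:=\sqrt{4+\gamma(s-2)}>2 .
\end{equation}

\subsection{The Giant Vortex Regime: Absence of Vortices}

Throughout the paper
\begin{equation}\label{regime}
\Omega=\frac{\Omega_0}{\eps^4},\qquad 0<\eps\le1,
\end{equation}
with $\Omega_0$ large. Given $c_0>0$, the bulk of the condensate is the annulus
\[
\ab:=\left\{\xv\in\R^2:\ |x-1|\le c_0|\log\eps|^{1/2}\Omega^{-1/2}\right\}.
\]

\begin{teo}[\textbf{Absence of vortices}]\label{teo: main}\mbox{}\\
There are constants $\bar\Omega_0$ and $C$, depending only on $s$ and $\gamma$, with the
following property. If \eqref{regime} holds with $\Omega_0>\bar\Omega_0$, every minimizer has
the form
\begin{equation}\label{exact}
\gpm(\xv)=e^{i\beta}f_n(x)e^{in\vartheta},\qquad \beta\in\R,\quad |n-\Omega|\le C .
\end{equation}
In particular $\gpm$ has no zero in $\R^2\setminus\{0\}$. Moreover
\begin{equation}\label{global}
\left|\log\frac{|\gpm(\xv)|}{\gvm(x)}\right|\le C\left(\eps^2+|\log x|\right)
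\qquad\text{for all }\xv\ne0 .
\end{equation}
Consequently, for any fixed $c_0>0$ and uniformly in $\xv\in\ab$, as $\eps\to0$,
\begin{equation}\label{bulk est}
|\gpm(\xv)|=\gvm(x)\left(1+\OO\big(\eps^2|\log\eps|^{1/2}\big)\right).
\end{equation}
\end{teo}

\begin{teo}[\textbf{Ground state energy and degree}]\label{teo: energy}\mbox{}\\
Under the same assumptions, and for every circle $\partial B_R$, $R>0$, centered at the origin,
\[
\gve-C\le\gpe\le\gve,\qquad\left|\deg(\gpm,\partial B_R)-\Omega\right|\le C .
\]
\end{teo}

\begin{rem}[Comparison with \cite{CPRY}]\mbox{}\\
Theorem 1.3 of \cite{CPRY} states, for fixed $\Omega_0$ above a threshold, small $\eps$ and
$c_0<\sqrt{2/\alpha}$, that $\gpm$ has no zero in $\ab$ and that \eqref{bulk est} holds with
relative error $\OO(|\log\eps|^{-a})$ for every $a>0$. Theorems 1.4 and 1.5 there give the
energy up to $\OO(|\log\eps|^{9/2})$ and, for $R=1+\OO(\Omega^{-1/2})$, the degree up to
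$\OO(\Omega_0|\log\eps|^{9/4})$. All three are contained in the statements above.
\end{rem}

\begin{rem}[The threshold]\mbox{}\\
As in \cite{CPRY}, the constant $\bar\Omega_0$ is not computed. We do not claim that
\eqref{exact} holds down to the threshold found in \cite{CD} for $\gamma=1$. An energy
expansion with remainder $\OO(1)$ is already proved in \cite{CD} in that case.
\end{rem}

We now describe the proof and the origin of its ingredients. Writing
$\psi=f_ne^{in\vartheta}u$ splits the energy into $E_n$ and a functional of $u$, a device due to
Lassoued and Mironescu \cite{LM}. The only term without a sign contains the current of $u$, and
it is integrated by parts against a primitive of $b_nf_n^2$, as in \cite{AAB,CRY}. From
\cite{CPRY} we take the idea of letting this primitive jump in the middle of the bulk, and the
observation that the kinetic energy dominates the result for a gaussian profile because
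$\alpha>2$. The outcome has the form
\begin{equation}\label{sketch}
\gpf[\psi]-E_n\ge\int_{\R^2}\diff\xv\left\{\half K_n|\nabla u|^2
+\eps^{-2}\big(|\psi|^2-f_n^2\big)^2\right\}-|\tau_n|\,|J_u(r)| .
\end{equation}
Here $K_n$ is a cost function in the sense of \cite{CR,CD}, $\tau_n$ is the jump, and $J_u(r)$
is the circulation of the current of $u$ along a circle of radius $r$ close to $1$. Three
observations make the rest short.
\begin{itemize}
\item The cost function is positive on the \emph{whole} plane. In the tails this follows from
the sign of the Wronskian of $f_n$ and the lowest Landau level profile $x^ne^{-\Omega x^2/2}$.
Near $x=1$ locally uniform convergence to a Gaussian, without a rate, is then enough. This
replaces the auxiliary annuli, the decay estimates and the sub- and supersolutions of
\cite{CPRY}.
\item The jump is bounded, by the virial identity for $f_n$. This replaces the comparison of
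the profile with one that is symmetric about $x=1$.
\item Inequality \eqref{sketch} can be used \emph{twice}. With $n=\lfloor\Omega\rfloor$ it shows
that $\gpm$ has a degree on many circles. With $n$ equal to that degree, the circulation is
absorbed by the positive terms, and $u$ must be constant. This replaces the elliptic gradient
estimate and the argument of \cite{BBH}. The GP equation for $\gpm$ is never used.
\end{itemize}
A model for the last step is the work of Aftalion, Jerrard and Royo-Letelier \cite{AJR}, who
identify the minimizer exactly at slow rotation by controlling the analogous primitive on the
whole plane. Proving symmetry by dividing by a symmetric solution of the right degree goes back
to Mironescu \cite{M}; see \cite{GB,AR} for Ginzburg-Landau problems on annuli.

\subsection{Rotational Symmetry}

By \eqref{exact} every ground state is an eigenfunction of angular momentum when
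$\Omega_0>\bar\Omega_0$. The rotational symmetry is thus restored, and the low density hole
contains a single vortex of degree $n$. This is incompatible with \cite[Theorem 1.6]{CPRY},
according to which no minimizer is such an eigenfunction for $\Omega\gtrsim\eps^{-4}$ and small
$\eps$. The second variation computed in the proof of that theorem lacks a boundary term, which
cancels its leading negative contribution. Details are given in Section \ref{sec: symmetry}.

\subsection{Organization of the Paper}

Section \ref{sec: profiles} deals with the radial profiles $f_n$ and establishes the first two
observations. In Section \ref{sec: transition} we prove \eqref{sketch}, identify the minimizers
and compare $f_n$ with $\gvm$, which completes the proof of both theorems.
Section \ref{sec: symmetry} is a comment on symmetry breaking and plays no role in the proofs.

\section{The Giant Vortex Profiles}\label{sec: profiles}

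We call an integer $n$ \emph{admissible} if $|n-\Omega|\le\Omega^{1/4}$. From now on $n$ is
admissible and $\Omega_0$ exceeds a constant depending only on $s$ and $\gamma$, which will be
increased finitely many times. Note that $\Omega\ge\Omega_0$. Within proofs we often drop the
index $n$.

\subsection{Preliminary Estimates for $E_n$ and $f_n$}\label{sec: prelim}

Since $V_n$ is nonnegative and diverges at infinity, $\mathcal E_n$ has a minimizer, which can
be taken nonnegative. The functional is strictly convex in $f^2$, because
$\rho\mapsto\int|\nabla\sqrt\rho|^2$ is convex \cite[Theorem 7.8]{LL}. Thus $f_n$ is unique and
therefore radial. For $x>0$ it is a smooth solution of the ordinary differential equation
\begin{equation}\label{ode}
-\half\Delta f_n+\left(V_n+2\eps^{-2}f_n^2\right)f_n=\mu_nf_n,\qquad
\mu_n=E_n+\eps^{-2}\|f_n\|_4^4\le2E_n ,
\end{equation}
and it is positive there, since a zero would be a double zero. Finiteness of the energy gives
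\begin{equation}\label{finite}
\int_0^\infty\diff x\left\{x\,(f_n')^2+\left(x^{-1}+x^{s+1}\right)f_n^2\right\}<\infty .
\end{equation}

All boundary terms below are handled by one remark. If $Z(x)/x$ is integrable on $(0,\infty)$,
then $Z$ tends to zero along some sequence $x\to0$ and along some sequence $x\to\infty$. We say
in this case that $Z$ \emph{vanishes at the ends}. By \eqref{finite} this applies to $f_n^2$. By
the Cauchy-Schwarz inequality it also applies to the Wronskian of any two smooth functions $f,h$
obeying \eqref{finite},
\begin{equation}\label{wronskian}
Z:=x\,(f'h-fh'),\qquad Z'=x\,(h\Delta f-f\Delta h).
\end{equation}

\begin{lem}[\textbf{Gaussian limit}]\label{lem: gauss}\mbox{}\\
Let $\hat f_n(y):=\sqrt{2\pi}\,\Omega^{-1/4}f_n(1+\Omega^{-1/2}y)$ and
$G(y):=(\alpha/\pi)^{1/4}e^{-\alpha y^2/2}$. As $\Omega_0\to\infty$, we have
$E_n/\Omega\to\alpha/2$ and $\hat f_n\to G$ locally uniformly on $\R$. Both limits are uniform
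in $0<\eps\le1$ and in admissible $n$.
\end{lem}

\begin{proof}
Take any sequence of parameters $(\eps,\Omega,n)$ with $\Omega_0\to\infty$. With
$x=1+\Omega^{-1/2}y$ we have $\int\diff y\,x\hat f^2=1$ and
\[
\frac{E_n}{\Omega}=\int_{-\sqrt\Omega}^\infty\diff y\;x\left\{\half(\hat f')^2
+\Omega^{-1}V_n\hat f^2+(2\pi)^{-1}\Omega_0^{-1/2}\hat f^4\right\}.
\]
Locally uniformly in $y$,
\begin{equation}\label{limits}
x\to1,\qquad\Omega^{-1/2}b_n\to2y,\qquad\Omega^{-1}V_n\to\half\alpha^2y^2 .
\end{equation}
The oscillator energy $\half\int\diff y\,\{(h')^2+\alpha^2y^2h^2\}$ has minimum $\alpha/2$ among
normalized $h$, and $G$ is its only nonnegative minimizer. Trial functions with compact support
in $y$ therefore give $\limsup E_n/\Omega\le\alpha/2$.

It follows that $\hat f$ is bounded in $H^1_{\rm loc}(\R)$. Every subsequence thus has a further
subsequence converging to some $h\ge0$, weakly in $H^1_{\rm loc}$ and locally uniformly. No mass
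is lost, because $\Omega^{-1}V_n\ge cy^2$ by \eqref{W lower}, so $h$ is normalized. By lower
semicontinuity its oscillator energy is at most the lower limit of $E_n/\Omega$ along that
subsequence. Hence $h=G$ and $E_n/\Omega\to\alpha/2$.
\end{proof}

By \eqref{W lower} we can fix $L\ge2$, depending only on $s$ and $\gamma$, such that
\begin{equation}\label{L}
\gamma\Omega^2W(x)\ge2\alpha\Omega\qquad\text{whenever }|x-1|\ge L\Omega^{-1/2}.
\end{equation}
We set
\[
I:=[x_-,x_+],\qquad x_\pm:=1\pm L\Omega^{-1/2},\qquad x_0:=\sqrt{n/\Omega}.
\]
For $\Omega_0$ large, $I\subset[\half,2]$. The point $x_0=1+\OO(\Omega^{-3/4})$, at which $b_n$
changes sign from negative to positive, lies in the interior of $I$. Lemma \ref{lem: gauss}
yields
\begin{equation}\label{basic}
E_n\le\alpha\Omega,\qquad\mu_n\le2\alpha\Omega,\qquad
c\,\Omega^{1/2}\le f_n^2\le C\,\Omega^{1/2}\quad\text{on }I .
\end{equation}
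Outside $I$ we need only the following information.

\begin{lem}[\textbf{Tails of $f_n$}]\label{lem: tails}\mbox{}\\
We have $f_n'>-b_nf_n>0$ on $(0,x_-]$ and $f_n'<-b_nf_n<0$ on $[x_+,\infty)$.
\end{lem}

\begin{proof}
The function $h(x):=x^ne^{-\Omega x^2/2}$ satisfies $h'=-bh$ and $\Delta h=(b^2-2\Omega)h$. The
Wronskian \eqref{wronskian} is therefore $Z=xh\,(f'+bf)$, and \eqref{ode} gives
\[
Z'=2xhf\left(\gamma\Omega^2W+2\eps^{-2}f^2+\Omega-\mu_n\right).
\]
By \eqref{L} and \eqref{basic} this is positive on $(0,x_-]$ and on $[x_+,\infty)$. Since $Z$
vanishes at the ends, it is positive on the first interval and negative on the second.
\end{proof}

\subsection{The Cost Function}

We define
\begin{equation}\label{cost}
K_n:=\half f_n^2-F_n,\qquad
F_n(x):=\begin{cases}
\displaystyle\int_0^x\diff t\;|b_n|f_n^2,&\text{if }x\le x_0,\\[10pt]
\displaystyle\int_x^\infty\diff t\;|b_n|f_n^2,&\text{if }x>x_0 .
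\end{cases}
\end{equation}
The integrals converge by \eqref{finite}. The function $F_n$ is nonnegative and tends to zero at
$0$ and at $\infty$. It satisfies $F_n'=-b_nf_n^2$ on both sides of $x_0$, and its jump at $x_0$
is
\[
\tau_n:=\int_0^\infty\diff x\;b_nf_n^2 .
\]

\begin{pro}[\textbf{Positivity of the cost function}]\label{pro: cost}\mbox{}\\
We have $K_n>0$ on $(0,\infty)$ and $K_n\ge c\,\Omega^{1/2}$ on $I$.
\end{pro}

\begin{proof}
The function $K$ vanishes at the ends and $K'=f\,(f'+bf)$ for $x\ne x_0$. By
Lemma \ref{lem: tails} it increases strictly on $(0,x_-]$ and decreases strictly on
$[x_+,\infty)$, so it is positive on both intervals.

Now let $x=1+\Omega^{-1/2}y\in I$. Put $a:=1-2L\Omega^{-1/2}$ if $x\le x_0$, and
$a:=1+2L\Omega^{-1/2}$ otherwise. Since $K(a)>0$,
\[
K(x)>K(x)-K(a)=\half\left(f^2(x)-f^2(a)\right)+\int_a^x\diff t\;bf^2 .
\]
Multiply the right side by $2\pi\Omega^{-1/2}$. By Lemma \ref{lem: gauss} and \eqref{limits}, up
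to an error that tends to zero uniformly as $\Omega_0\to\infty$, the result is
\[
\half\left(G^2(y)-G^2(2L)\right)+\int_{\mp2L}^y\diff t\;2t\,G^2(t)
=\Big(\frac12-\frac1\alpha\Big)\left(G^2(y)-G^2(2L)\right).
\]
As $\alpha>2$ and $|y|\le L$, this is bounded below by a positive constant.
\end{proof}

\begin{lem}[\textbf{Estimate for the jump}]\label{lem: jump}\mbox{}\\
We have $|\tau_n|\le C\,(1+|n-\Omega|)$.
\end{lem}

\begin{proof}
The dilations $tf(t\,\cdot)$ are normalized, so their energy is minimal at $t=1$. We may
differentiate it in $t$, since $V_n$ is a linear combination of powers of $x$ that are
integrable against $f^2$ by \eqref{finite}. This gives the virial identity
\[
\int_{\R^2}\diff\xv\;xV_n'f^2=\int_{\R^2}\diff\xv\left\{|\nabla f|^2+2\eps^{-2}f^4\right\}
\in[0,2E_n].
\]
On the other hand
\begin{gather*}
xbb'=b^2+\frac{2nb}{x},\qquad xW'=sW+\frac{s-2}{2}(x^2-1),\\
\Omega^2(x^2-1)=b^2+\frac{nb}{x}+\Omega(n-\Omega),
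\end{gather*}
which together with \eqref{alpha} show that
\[
xV_n'=\frac{\alpha^2}{2}\,\frac{nb}{x}+\frac{\alpha^2-4}{2}\,\Omega(n-\Omega)
+\Big[\frac{\alpha^2-2}{2}\,b^2+s\gamma\Omega^2W\Big].
\]
The bracket lies between $0$ and $CV_n$. Integrating against $f^2$ over $\R^2$ we get
\[
\pi\alpha^2n\,|\tau_n|\le CE_n+C\,\Omega\,|n-\Omega| .
\]
It remains to use $E_n\le\alpha\Omega$ and $n\ge\Omega/2$.
\end{proof}

\section{The Giant Vortex Transition}\label{sec: transition}

\subsection{Energy Lower Bound}

Given $\psi\in\gpdom$ and an admissible $n$, we define $u$ on $\R^2\setminus\{0\}$ by
$\psi=f_ne^{in\vartheta}u$ and set
\begin{align*}
\F_n[\psi]&:=\int_{\R^2}\diff\xv\left\{\half K_n|\nabla u|^2
+\eps^{-2}\big(|\psi|^2-f_n^2\big)^2\right\},\\
J_u(r)&:=\int_0^{2\pi}\diff\vartheta\;\im\left(\bar u\,\partial_\vartheta u\right)(r,\vartheta).
\end{align*}
For almost every $r$ the restriction of $u$ to the circle of radius $r$ is in $H^1$, so that
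$J_u(r)$ is defined.

\begin{pro}[\textbf{Lower bound on the whole plane}]\label{pro: lower}\mbox{}\\
For every $\psi\in\gpdom$ and almost every $r\in I$,
\begin{equation}\label{lower}
\gpf[\psi]\ge E_n+\F_n[\psi]-|\tau_n|\,|J_u(r)| .
\end{equation}
In particular $\F_n[\psi]$ is finite.
\end{pro}

\begin{proof}
Suppose first that $\psi\in C_c^\infty(\R^2\setminus\{0\})$. We have
\[
\left|(\nabla-i\Omega x\,\mathbf e_\vartheta)\psi\right|^2
=|\nabla(fu)|^2+b^2|\psi|^2-2x^{-1}bf^2\im(\bar u\,\partial_\vartheta u).
\]
Multiplying \eqref{ode} by $f|u|^2$ and integrating by parts gives
\[
\int_{\R^2}\diff\xv\left\{\half|\nabla(fu)|^2+\left(V_n+2\eps^{-2}f^2\right)|\psi|^2\right\}
=\mu_n+\half\int_{\R^2}\diff\xv\;f^2|\nabla u|^2 .
\]
Put $D(x):=x\int_0^{2\pi}\diff\vartheta\,|\nabla u|^2$ and $J:=J_u$. The two identities and the
formula for $\mu_n$ in \eqref{ode} yield
\begin{equation}\label{splitting}
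\gpf[\psi]=E_n+\int_0^\infty\diff x\;f^2\left(\half D-bJ\right)
+\eps^{-2}\big\||\psi|^2-f^2\big\|_2^2 .
\end{equation}
An integration by parts in $\vartheta$ shows that
\[
J'=2\int_0^{2\pi}\diff\vartheta\;\im\left(\partial_x\bar u\;\partial_\vartheta u\right),
\qquad\text{hence}\qquad|J'|\le D .
\]
Integrating by parts in $x$ on both sides of $x_0$, we obtain for every $r\in I$
\begin{align*}
\int_0^\infty\diff x\;bf^2J&=\int_0^\infty\diff x\;FJ'+\tau_nJ(x_0)\\
&\le\int_0^\infty\diff x\;FD+|\tau_n|\int_I\diff x\;D+|\tau_n|\,|J(r)| .
\end{align*}
By Lemma \ref{lem: jump} and Proposition \ref{pro: cost}, $K>0$ everywhere and
$|\tau_n|\le C\Omega^{1/4}\le\half K$ on $I$. Inserting this in \eqref{splitting} proves
\eqref{lower}.

A point has zero capacity in the plane, so any $\psi\in\gpdom$ is a limit of normalized
functions $\psi_k\in C_c^\infty(\R^2\setminus\{0\})$ in the norm
$\|\psi\|_{H^1}+\|x^{s/2}\psi\|_2$. The energy is continuous in this norm. Along a subsequence,
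$u_k$ and $\nabla u_k$ converge almost everywhere, and $u_k\to u$ in $H^1$ of the circle of
radius $r$ for almost every $r\in I$. Fatou's lemma now gives \eqref{lower} for $\psi$.
\end{proof}

We record what $\F_n$ controls on the circles with radius in $I$. Let $\|\cdot\|_r$ be the
$L^2(\diff\vartheta)$-norm on the circle of radius $r$, let $\langle\,\cdot\,\rangle$ be the mean
over $r\in I$, and set
\[
\delta:=\eps\,\Omega^{-1/4}=\eps^2\Omega_0^{-1/4},\qquad
e_u(r):=\|\partial_\vartheta u\|_r^2+\delta^{-2}\big\||u|^2-1\big\|_r^2 .
\]
Note that $\Omega^{-1/2}\le\delta\le\eps^2$, and that $\delta$ is small for large $\Omega_0$,
uniformly in $\eps$. On $I$ both $f_n^2$ and $K_n$ are at least $c\,\Omega^{1/2}$, while
$|I|=2L\Omega^{-1/2}$. Therefore
\begin{equation}\label{means}
\big\langle\|u\|_r^2\big\rangle\le C\|\psi\|_2^2=C,\qquad
\big\langle\|\partial_xu\|_r^2+e_u(r)\big\rangle\le C\,\F_n[\psi].
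\end{equation}

\subsection{Identification of the Minimizers}

\begin{proof}[Proof of \eqref{exact} and of Theorem \ref{teo: energy}]
Let $\psi=\gpm$, and note that $\gpe\le E_n$ for every $n$.

\smallskip
\emph{Step 1: Energy bounds.} Let $m:=\lfloor\Omega\rfloor$ and $\psi=f_me^{im\vartheta}u$. By
Lemma \ref{lem: jump}, $|\tau_m|\le C$. We average \eqref{lower} over $r\in I$ and use
\eqref{means} with the Cauchy-Schwarz inequality:
\[
\left(E_m-\gpe\right)+\F_m[\psi]\le C\big\langle\|u\|_r\|\partial_\vartheta u\|_r\big\rangle
\le C\,\F_m[\psi]^{1/2}.
\]
Both terms on the left are nonnegative, so
\begin{equation}\label{apriori}
\F_m[\psi]\le C,\qquad0\le E_m-\gpe\le C .
\end{equation}
The second inequality is the energy estimate of Theorem \ref{teo: energy}.

\smallskip
\emph{Step 2: Choice of the degree.} By \eqref{means} and \eqref{apriori}, $e_u(r)\le C$ on a
subset of $I$ of measure at least $|I|/2$. On each such circle the function $h:=|u|-1$ satisfies
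$\|h\|_r\le C\delta$ and $\|\partial_\vartheta h\|_r\le C$, so that
\[
\max_\vartheta h^2\le(2\pi)^{-1}\|h\|_r^2+2\|h\|_r\|\partial_\vartheta h\|_r\le C\delta .
\]
For large $\Omega_0$ we thus have $|u|\ge\half$ on the circle. The degree
\[
d(r):=\frac1{2\pi}\int_0^{2\pi}\diff\vartheta\;\im\frac{\partial_\vartheta u}{u}
\]
is then a well defined integer, and $|d(r)|\le C\|\partial_\vartheta u\|_r\le C$. Since it takes
a bounded number of values, there are an integer $d$ with $|d|\le C$ and a measurable set
$S\subset I$ with $|S|\ge c|I|$ such that $|u|\ge\half$ and $d(r)=d$ for all $r\in S$.

\smallskip
\emph{Step 3: Second use of the lower bound.} Let $n:=m+d$. Then $|n-\Omega|\le C$, so $n$ is
admissible for large $\Omega_0$, and $|\tau_n|\le C$. Write $\psi=f_ne^{in\vartheta}v$, i.e.,
$v=(f_m/f_n)e^{-id\vartheta}u$. On a circle of radius $r\in S$ the function $v$ has degree zero,
and $|v|\ge c$ by \eqref{basic}. Hence $v=|v|e^{i\chi}$ there, with $\chi$ \emph{periodic} and
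$|\partial_\vartheta\chi|\le C|\partial_\vartheta v|$. As $\partial_\vartheta\chi$ has integral
zero,
\[
|J_v(r)|=\left|\int_0^{2\pi}\diff\vartheta\left(|v|^2-1\right)\partial_\vartheta\chi\right|
\le C\,\big\||v|^2-1\big\|_r\,\|\partial_\vartheta v\|_r\le C\delta\,e_v(r).
\]
By \eqref{means} and $|S|\ge c|I|$, the mean of $e_v$ over $S$ is at most $C\F_n[\psi]$.
Averaging \eqref{lower} over $r\in S$ therefore gives
\[
0\ge\gpe-E_n\ge(1-C\delta)\,\F_n[\psi].
\]
For large $\Omega_0$ this forces $\F_n[\psi]=0$. Since $K_n>0$ everywhere, $v$ is constant on
$\R^2\setminus\{0\}$, and $|v|=1$ by normalization. This is \eqref{exact}. The degree of $\gpm$
on every circle $\partial B_R$ is then $n$, which completes the proof of
Theorem \ref{teo: energy}.
\end{proof}

\subsection{Pointwise Estimate for the Density}

The absence of vortices is now established. What is left is to compare two solutions of
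ordinary differential equations.

\begin{proof}[Proof of \eqref{global} and \eqref{bulk est}]
We keep the notation of the preceding proof and put
\[
f:=f_n=|\gpm|,\qquad g:=f_m=\gvm,\qquad w:=f/g,\qquad b:=b_m .
\]

\emph{Inside $I$.} We have $u=e^{i\beta}we^{id\vartheta}$, so \eqref{means} and \eqref{apriori}
give $\langle(w')^2\rangle\le C$ and $\langle(w^2-1)^2\rangle\le C\delta^2$. Thus
$|w-1|\le C\delta$ at some point of $I$, and $w$ varies by at most $C|I|\le C\delta$ over $I$.
Consequently
\begin{equation}\label{center}
|\log w|\le C\delta\le C\eps^2\qquad\text{on }I .
\end{equation}

\emph{Outside $I$.} Let $P:=fg$. By \eqref{ode}, the Wronskian $Z=x(f'g-fg')=xP\,(\log w)'$
satisfies
\begin{equation}\label{Z prime}
Z'=2PQ+4\eps^{-2}xP\left(f^2-g^2\right),\qquad Q:=-d\,b+\frac{d^2}{2x}-(\mu_n-\mu_m)\,x .
\end{equation}
Since $\gpe=E_n$, \eqref{apriori} implies $|E_n-E_m|\le C$ and $\|f^2-g^2\|_2\le C\eps$. Moreover
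$\|f^2+g^2\|_2\le C\eps\,\Omega^{1/2}$ by the energy bound in \eqref{basic}. It follows that
\[
|\mu_n-\mu_m|\le|E_n-E_m|+\eps^{-2}\|f^2-g^2\|_2\,\|f^2+g^2\|_2\le C\,\Omega^{1/2}.
\]
For $x\notin I$ we have $|x-1|\ge\frac13\Omega^{-1/2}(x+1)$ and $x|b|\ge\Omega|x^2-1|-1$. Hence
\begin{equation}\label{b lower}
|b|\ge c\,\Omega^{1/2}\left(x+x^{-1}\right),\qquad\text{and so}\qquad|Q|\le C|b| .
\end{equation}

Fix $x\notin I$. Let $T:=(0,x)$ if $x<x_-$, and $T:=(x,\infty)$ if $x>x_+$. By
Lemma \ref{lem: tails}, applied to both $f$ and $g$, the function $P$ is monotone on $T$, with
$0<P\le P(x)$ and $|P'|\ge|b|P$. Together with \eqref{b lower} this gives
\[
\int_T\diff t\;|b|P\le P(x),\qquad
\int_T\diff t\;tP^2\le C\,\Omega^{-1/2}\int_T\diff t\;|b|P^2\le C\,\Omega^{-1/2}P^2(x).
\]
Since $Z$ vanishes at the ends, \eqref{Z prime} and the Cauchy-Schwarz inequality yield
\[
|Z(x)|\le\int_T\diff t\;|Z'|
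\le C\left(1+\eps^{-2}\,\Omega^{-1/4}\|f^2-g^2\|_2\right)P(x)\le CP(x),
\]
where the last step uses $\eps^{-1}\Omega^{-1/4}=\Omega_0^{-1/4}\le1$. In other words
$|(\log w)'|\le C/x$ outside $I$. Integrating from $x_\pm$ and using \eqref{center}, we obtain
\eqref{global}.

Finally, $|\log x|\le2c_0\,\eps^2|\log\eps|^{1/2}$ on $\ab$ when $\eps$ is small. Thus
\eqref{global} implies \eqref{bulk est}, and Theorem \ref{teo: main} is proved.
\end{proof}

\section{The Second Variation at a Symmetric Vortex}\label{sec: symmetry}

We explain where the proof of \cite[Theorem 1.6]{CPRY} fails, referring to Section 4 of the
arXiv version. Let $f=f_n$, let $x_{\max}$ be its maximum point, and let $d\ge1$ be a fixed
integer. The second variation of the energy at $fe^{in\vartheta}$ is evaluated there on
\[
\Xi=(A+B)e^{i(n+d)\vartheta}+(A-B)e^{i(n-d)\vartheta},
\]
where $A=x^{d+1}f'$ and $B=nx^df$ for $x\le x_{\max}$, while $A=0$ and $B=nx_{\max}^df$ for
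$x>x_{\max}$. The result is written as an integral over $(0,x_{\max})$ plus an integral over
$(x_{\max},\infty)$. Instability is deduced from the leading part of the first one, which is
\begin{equation}\label{negative}
-2\pi d\,\Omega^2f^2(x_{\max})\,(1+o(1)).
\end{equation}

These integrals arise when the radial kinetic energy
$2\pi\int\diff x\,x\{(A')^2+(B')^2\}$ is integrated by parts on each side of $x_{\max}$ and
\eqref{ode} is used. The function $A$ vanishes at $x_{\max}$ and produces no boundary term. The
derivative of $B$, however, jumps there from $nd\,x_{\max}^{d-1}f(x_{\max})$ to $0$. This
produces the additional term
\[
2\pi\,x_{\max}\,B(x_{\max})\,B'(x_{\max}^-)=2\pi d\,n^2x_{\max}^{2d}\,f^2(x_{\max}),
\]
which is absent from the formula in \cite{CPRY}. Since $n=\Omega(1+o(1))$ and $x_{\max}=1+o(1)$,
it cancels \eqref{negative} to leading order, and the instability does not follow.

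\end{document}
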